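# Regular Jacobi matrices on the Cantor set and almost periodicity in the mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a finite gap set, Stahl–Totik regularity forces a Jacobi matrix to approach the isospectral torus in the Cesàro sense. We prove a theorem of this kind for the middle third Cantor set, and for the symmetric Cantor set of any ratio. Every regular Jacobi matrix with such an essential spectrum is mean almost periodic, with frequencies generated by harmonic measures. In particular, the conjecture of Mantica and Krüger–Simon on the Cantor measure holds in the mean, and every ergodic Jacobi matrix whose Lyapunov exponent is the Green function of the Cantor set is generated by a group rotation.

## 1. Introduction

A bounded half-line Jacobi matrix $J$, with coefficients $J_n=(a_n,b_n)$, is called regular [24] if
$$\lim_{n\to\infty}(a_1\cdots a_n)^{1/n}=\operatorname{Cap}\sigma_{\rm ess}(J).$$
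This single equality says a great deal about the coefficients. Following work of Golinskii–Khrushchev [10] on the circle, Simon [21] conjectured that a regular matrix with finite gap essential spectrum approaches the isospectral torus in the Cesàro sense, and proved this for periodic spectra with all gaps open. Krüger [11] proved the conjecture when $\inf a_n>0$. Eichinger–Lukić–Young [9] proved it in general, using the Ahlfors function and the GMP matrices of Yuditskii [28]. Thus, on most blocks of any fixed length, the coefficients are close to a quasiperiodic sequence whose frequencies are harmonic measures.

For spectra of zero Lebesgue measure, the objects behind this theorem disappear. The Ahlfors function vanishes identically, the reflectionless condition is empty, and the Widom condition of [23] fails. Simon [20, Open Question 8.8] singled out the classical Cantor set and asked whether the Jacobi matrices attached to it are almost periodic. On numerical evidence, Mantica [16, 17] and Krüger–Simon [12] conjectured that the coefficients of the Cantor measure are asymptotically almost periodic; see also [1]. Almost periodicity is known for many polynomial Julia sets [2, 3, 18], through an exact renormalization which has no counterpart for the Cantor set. For the Cantor measure, regularity and polynomial transfer matrix bounds were proved in [12], and the scaling of Christoffel–Darboux kernels at rational points was described in [8].

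Fix $0<\rho<1/2$ and let $\mathsf E$ be the attractor of $x\mapsto\rho x$ and $x\mapsto1-\rho+\rho x$. The images of $[0,1]$ under $k$-fold compositions are the *basic intervals* of generation $k$. Let $\omega$ be the equilibrium measure of $\mathsf E$, and let $\mathcal M$ be the additive group generated by the numbers $\omega(I)$, with $I$ basic.

**Theorem 1.1.** *For every $\epsilon>0$ there are a finite set $\mathcal F\subset\mathcal M$ and a constant $C_\epsilon$ with the following property. Let $\mathcal Q$ consist of the sequences $P(n)=\sum_{\alpha\in\mathcal F}c_\alpha e^{2\pi i\alpha n}$ with $c_\alpha\in\mathbb C^2$, $|c_\alpha|\le C_\epsilon$. If $J$ is regular and $\sigma_{\rm ess}(J)=\mathsf E$, then for every $T\in\mathbb N$,*
$$\limsup_{N\to\infty}\frac1N\sum_{m=1}^N\ \min_{P\in\mathcal Q}\ \frac1T\sum_{n=0}^{T-1}|J_{m+n}-P(n)|\le\epsilon .$$

The set $\mathcal Q$ depends neither on $J$ nor on $T$. This produces almost periods.

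**Corollary 1.2.** *For every $\epsilon>0$ there are $\delta>0$ and a finite set $\mathcal F\subset\mathcal M$ such that*
$$\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\big(|a_{n+h}-a_n|+|b_{n+h}-b_n|\big)\le\epsilon$$
*for every regular $J$ with $\sigma_{\rm ess}(J)=\mathsf E$ and every $h\in\mathbb N$ with $\max_{\alpha\in\mathcal F}\operatorname{dist}(h\alpha,\mathbb Z)<\delta$.*

These $h$ form a relatively dense set, so the coefficients are mean almost periodic in the sense of [14]. This applies to the Cantor measure and to $\omega$, both of which are regular.

Call a random two-sided Jacobi matrix *regular stationary* if its law is shift invariant, $\sigma(J)\subset\mathsf E$ almost surely, and $\mathbb E\log a_0\ge\log\operatorname{Cap}\mathsf E$. For ergodic matrices, the last condition says that the Lyapunov exponent is the Green function of $\mathsf E$.

**Theorem 1.3.** *Let $J$ be regular stationary and ergodic. Let $\mathbb G$ be the compact group generated by $\boldsymbol\omega=(\omega(I)\bmod1)_I$. There is a measurable $\mathcal A:\mathbb G\to\mathbb R^2$ such that $(J_n)$ has the law of $(\mathcal A(\theta+n\boldsymbol\omega))$, with $\theta$ Haar distributed. In particular, $(J_n)$ is almost surely Besicovitch almost periodic.*

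As in the finite gap theorem, the approximating sequence in Theorem 1.1 may change from block to block. We do not prove that its phase converges for the Cantor measure, and we do not decide the conjecture of [12, 16] in the supremum norm. Some special property of $\mathsf E$ must enter the proof: the Thue–Morse Hamiltonian is regular and has zero measure spectrum [13], but is not mean almost periodic.

The main obstacle is arithmetic. The numbers $\omega(I)$ may satisfy unknown integer relations, so a result for almost every phase says nothing about a given matrix. We prove that short relations are rare, and that finite gap matrices cannot distinguish the resulting limited independence from true independence. The phases can then be replaced by random ones, one scale at a time, with summable errors. The replacement scheme is Lindeberg's. Exploiting limited independence through polynomial approximation is an idea from complexity theory; see [4].

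Section 2 collects potential theoretic estimates, and Section 3 treats integer relations. Section 4 recalls finite gap theory. Sections 5 and 6 study pseudorandom phases and prove the estimate for one scale. Section 7 compares regular stationary matrices with finite gap matrices. The theorems are proved in Section 8.

## 2. Potential theory on the Cantor set

Constants $c,C>0$ depend only on $\rho$, unless a subscript indicates otherwise. For a basic interval $I$, let $I^-,I^+$ be its children, $\Gamma_I$ the closed gap between them, $I^{(i)}$ its $i$th ancestor, and $\iota_I:[0,1]\to I$ the increasing affine bijection. Let $\mathrm d$ be the distance in the binary tree of basic intervals.

Let $D_I(t)$ be the disc concentric with $I$ of radius $\big(\frac12+\frac t{10}(1-2\rho)\big)|I|$. The collars $D_I(2)\setminus D_I(1)$ are pairwise disjoint and miss $\mathsf E$. Put $D'_I=D_I(4/3)$ and $D_I=D_I(5/3)$.

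A *tree* is a finite set $\mathcal T$ of basic intervals which contains the ancestors of its elements. Removing its open gaps from $[0,1]$ leaves a finite gap set $\mathsf E_{\mathcal T}$, whose bands are called the *leaves* of $\mathcal T$. The part of a tree inside an interval $u$ is identified with a tree through $\iota_u$. A tree is *balanced* if $i'\le Ci$ whenever $v^{(i)}=v'^{(i')}$ is the smallest common ancestor of two leaves.

Let $X$ be $\mathsf E$, or $\mathsf E_{\mathcal T}$, or the union of the discs $\overline{D'_v}$ over the leaves. We write $G_X(z,w)$ for its Green function and $\omega_X(w,I)$ for the harmonic measure of $X\cap D_I$. A pole at $\infty$ is omitted, and $G=G_{\mathsf E}$. Since $\operatorname{Cap}(\mathsf E\cap I)\asymp|I|$, the following standard estimates hold uniformly; compare [15].

* **(P1)** Brownian motion started within distance $\delta$ of $x\in X$ reaches distance $r\le1$ from $x$ before hitting $X$ with probability at most $C(\delta/r)^c$.
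* **(P2)** If $w\notin D_I(2)$, then $G_X(z,w)\asymp\omega_X(w,I)$ for $z\in\partial D_I$, and the upper bound holds in all of $D_I$. When there is a tree, $I$ is an element or a leaf of it.

For (P2), use Harnack's inequality on the collar and compare with the potential of the condenser $(X\cap D_I,\partial D_I)$. The same comparison gives, for some $\lambda<1$,
$$c\le\omega(I^\pm)/\omega(I)\le\lambda,\qquad \omega(\iota_I(I'))\asymp\omega(I)\omega(I').\tag{2.1}$$

Let $\mathcal T_j=\{I:\omega(I)>\lambda^j\}$, with set of leaves $\mathcal P_j$ and associated objects $\mathsf E_j,G_j,\omega_j$. Then $\#\mathcal P_j\asymp\lambda^{-j}$ and $\mathcal T_{j+1}\setminus\mathcal T_j\subset\mathcal P_j$. These trees are balanced, and so are their parts and their truncations at a given generation. Since $0\le G-G_j\le C\lambda^j$, computing the flux through $\partial D_I$ gives
$$|\omega_j(I)-\omega(I)|\le C\lambda^j,\qquad I\in\mathcal T_j\cup\mathcal P_j.\tag{2.2}$$

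**Lemma 2.1.** *Let $v$ be a leaf of a balanced tree $\mathcal T$, and let $z\in D_v(2)$. With $v'$ running over the leaves:*

(a) $\sum_{v'}|v'|/(|v'|+\operatorname{dist}(z,v'))\le C$.

(b) $\sum_{v'}\omega_X(z,v')\,\mathrm d(v,v')\le C$.

(c) *For any points $x_I\in\Gamma_I$, $I\in\mathcal T$, both $\sum_I\omega_{\mathcal T}(x_I,v)$ and the mean of $\sum_IG_{\mathcal T}(\cdot,x_I)$ over $D_v(2)$ are at most $C$.*

(d) *If instead $z\in\partial D'_u$ with $u\in\mathcal P_j$, and $X$ is the union of the discs of $\mathcal P_{j+k}$, $k\ge1$, then*
$$\int_{\{|w|<2\}\setminus X}G_X(z,w)\operatorname{dist}(w,\mathsf E)^{-2}\,dA(w)\le Ck.$$

*Proof.* The leaves in $v^{(i)}\setminus v^{(i-1)}$ lie between $ci$ and $Ci$ generations below $v^{(i)}$. Their total length is at most $(2\rho)^{ci}|v^{(i)}|$, and by (P1) their harmonic measure is at most $Ce^{-ci}$. This gives (a) and (b).

For (c) and (d), cut the plane along the circles $\partial D_I$, and let $O_I$ be the piece just inside $\partial D_I$. Each piece contains at most three points $x_{I'}$, and in (d) it has bounded mass for $\operatorname{dist}^{-2}dA$. In (c), put $u=v$ and $k=1$. If $I\not\supset u$, then $G_X(z,\cdot)\le C\omega_X(z,I)$ on $O_I$, and these bounds sum to at most $C\sum_ie^{-ci}(i+k)$. On $O_{u^{(i)}}$, and likewise on the outer piece, $G_X(z,w)\le Ce^{-ci}+\log^+(|u|/|z-w|)$. This proves the estimates for Green functions. The one for $\omega_{\mathcal T}$ follows by (P2), since at most two $x_I$ lie in $D_v(2)$. ∎

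## 3. Integer relations between harmonic measures

We show that a given short relation fails, quantitatively, in most basic intervals. Write $\Phi_\sigma(z)=\int\log|z-x|\,d\sigma(x)$.

**Lemma 3.1.** *Let $k$ be large and $Ck\log k\le n\le cj$. Let $\eta\not\equiv0$ on $\mathsf E$ be a combination of at most $k$ indicator functions of basic intervals of generation at most $n$, with integer coefficients bounded by $e^n$. Put $\eta_u=\eta\circ\iota_u^{-1}$ on $u$ and $\eta_u=0$ elsewhere. Then*
$$F(u):=\omega(u)^{-1}\int\eta_u\,d\omega$$
*satisfies $|F(u)|\ge e^{-C_1kn}$ for all but a fraction $Ce^{-cn}$ of the intervals $u\in\mathcal P_j$.*

*Proof.* We may assume that $\eta$ is nonconstant. We discard the $O(2^n)$ intervals $u$ for which $u^{(n)}$ contains $0$ or $1$. Call a remaining $u$ *bad* if $|F(u)|<e^{-C_1kn}$.

*Step 1: a factorization.* For bad $u$, solve the Dirichlet problem off $\mathsf E$ with data $\eta_u-F(u)1_u$. The solution $h$ vanishes at $\infty$. Put $h'=2\partial h$ and $\nu=\Delta h/2\pi$. We claim that
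$$h'=g\,P/Q,\qquad\deg P<\deg Q\le2k+2,$$
where $g$ is the Stieltjes transform of a probability measure $\mu$ on $\mathsf E$, the polynomials are real, and the zeros of $Q$ lie in $u$.

For the same problem on $\mathsf E_L$, the derivative is a polynomial of degree less than $\#\mathcal T_L$ divided by the usual square root. It has a zero $x_I$ in each gap across which the data do not jump. In each other gap let $x_I$ be an endpoint lying in $u$, and let these endpoints be the zeros of $Q$. Define $g$ by (4.4) below and let $L\to\infty$ along a subsequence. This proves the claim.

By Rolle's theorem, $P$ has a zero in $(-\infty,0)$ and one in $(1,\infty)$. Off $u$ we have $\nu=-(P/Q)\mu$.

*Step 2: clean scales.* Fix $x\in u$ and a large integer $r=r(\rho)$, and put $R=\rho^{-r}$. For $i\le n-r$, use coordinates in which $u^{(i)}=[0,1]$. Call $i$ *clean* if $PQ$ has no zero with $k^{-2}\le|z-x|\le k^2$. At most $Ck\log k$ values of $i$ are not clean.

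If $i$ is clean, then $|P/Q|\asymp\kappa|z-x|^{-p}$ for $c\le|z-x|\le3R$, with some $\kappa>0$. The two outer zeros of $P$ force $p\ge3$. Put $s(y)=y^2|h'(x+\mathrm iy)|$. Since $|g(x+\mathrm iy)|/y$ is nonincreasing,
$$s(y)\ge c(R/y)^{p-3}s(R),\qquad1\le y\le R.\tag{3.1}$$
Let $S$ be the sibling of one of $u^{(i)},\dots,u^{(i+r-1)}$. We need three estimates:
$$|\nu|(S)\ge C^{-p}\frac{s(|S|)}{|S|},\qquad |h|+R|h'|\le C^p\frac{s(R)}R\ \text{ on }\partial D_{u^{(i+r)}},\qquad s(1)\ge e^{-Ckn}.\tag{3.2}$$

For the first, $h_0=h-\Phi_{\nu|_S}$ is harmonic in $D_S$. Integrate $h=0$ against the equilibrium measures of $\mathsf E\cap S'$, for the four grandchildren $S'$ of $S$. It follows that $h_0$ comes within $C|\nu|(S)$ of a common constant on each $S'$. Hence $|h_0'|\le C|\nu|(S)/|S|$ at some point of each child of $S$. On $S$,
$$h_0'=g_0P/Q+O\big(\mu(S)\sup\nolimits_S|(P/Q)'|\big),$$
where $g_0$ is the transform of $\mu|_{S^c}$. So $|g_0|\le\beta:=C^p|\nu|(S)|S|^{p-1}/\kappa$ at these two points. Subtracting the two values gives $\int_{S^c}\operatorname{dist}(t,S)^{-2}d\mu(t)\le C\beta/|S|$. Also $\mu(S)\le\beta|S|$. Therefore $|g(x+\mathrm i|S|)|\le C\beta$, as required.

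For the second, the bound on $h'$ follows from the factorization, and it holds between $\partial D_{u^{(i+r)}}$ and the discs of the two children. It controls the oscillation of $h$ there and the flux of $h$ around the last sibling. Since $h$ vanishes on the part of $\mathsf E$ in that sibling, comparison with the condenser potential bounds $|h|$.

For the third, $h$ changes by at least $1$ across some gap in $u$ of length at least $c\rho^{2n}$. By (P1), $|h'|\ge1/2$ at a point of that gap at distance at least $e^{-Cn}$ from $\mathsf E$. Now compare $g$, $P$ and $Q$ at this point and at $x+\mathrm i$.

*Step 3: a sign condition.* In the same coordinates let $H_0=G$, and let $H_1$ be $\operatorname{Re}z$ minus the bounded harmonic extension of its values on $\mathsf E$. Both vanish on the Cantor set in $[0,1]$. The numbers $\ell_e=\frac1{2\pi}\int\eta_u\,\Delta H_e$ depend only on the position of $u$ in $u^{(i)}$. Green's identity on $D_{u^{(i+r)}}$ gives
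$$\ell_e=\sum_S\int_SH_e\,d\nu+O\big(C^ps(R)\,\beta_e\big)+O(|F(u)|),\qquad \beta_0=\frac{\log R}R,\quad \beta_1=1 .$$
Suppose that all $r$ siblings lie on the same side of $u^{(i)}$. Then $\nu$ has constant sign on them. There $H_0\ge c$, and $\pm H_1\ge c|S|$ according to whether they lie to the right or to the left. By (3.1) and (3.2), the sum dominates both errors if $r$ and $C_1$ are large constants. (For $e=1$ and $p=3$, use that there are $r$ terms. In the other cases the first term suffices.)

So, for bad $u$ and clean $i$, we have $\ell_0\ell_1>0$ if the siblings are on the right, and $\ell_0\ell_1<0$ if they are on the left.

*Step 4: counting.* Read the address of $u$ backwards in blocks of $r$ letters. By Step 3, the letters already read determine a forbidden value of the next block. A bad $u$ contains at most $Ck\log k$ forbidden blocks among its last $n$ letters. By (2.1), the distribution of these $n$ letters over $\mathcal P_j$ is at most $C\omega$. Under $\omega$, each block is forbidden with conditional probability at least $c$. Chernoff's bound finishes the proof. ∎

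## 4. Toda flows and finite gap Jacobi matrices

From now on, Jacobi matrices are two-sided with spectrum in $[0,1]$, unless stated otherwise. We write $\mu_n$ for the spectral measure of $\delta_n$, and $\|\cdot\|_1,\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms. For an interval $W\subset\mathbb Z$, let $\chi_W$ be the coordinate projection, and let $U_W$ be the compression of a matrix $U$ to $W$. Compression is multiplicative on upper triangular matrices.

Normalize the Weyl solutions by $(J-z)^{-1}_{nm}=\psi_n^-\psi_m^+$ for $n\le m$, and put $\Sigma_n^\pm=\sum_{k\ge0}|\psi^\pm_{n\pm k}|^2$. The operator $\chi_{\le n}(J-z)^{-1}\chi_{\ge n}$ has rank one. Hence
$$\Sigma_n^-\Sigma_n^+\le\operatorname{dist}(z,\sigma(J))^{-2},\qquad\|\chi_{W^c}1_v(J)\chi_W\|_1\le C.\tag{4.1}$$
In the second bound, $\sigma(J)\subset\mathsf E_{\mathcal T}$ and $v$ is a leaf; it follows by integration over $\partial D_v$.

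### 4.1. Toda flows

For bounded real $f$, factor $e^{f(J)}=U^*U$, with $U^{\pm1}$ bounded and upper triangular with positive diagonal. Put $J^f=UJU^{-1}$. This is the matrix of $J$ in the orthonormal basis $e^{f(J)/2}U^{-1}\delta_n$; compare [7]. If $f$ is analytic near $\sigma(J)$, then along $s\mapsto J^{sf}$,
$$\dot U=\big(\tfrac12f(J^{sf})-B\big)U,\qquad\frac d{ds}F(J^{sf})=[F(J^{sf}),B],\qquad B_{mn}=\tfrac12\operatorname{sgn}(m-n)f(J^{sf})_{mn}.\tag{4.2}$$
In particular, $\dot a_n=\frac12a_n(f_{n+1,n+1}-f_{nn})$ and $\dot b_n=a_nf_{n,n+1}-a_{n-1}f_{n-1,n}$, in terms of the entries of $f(J^{sf})$.

**Lemma 4.1.** *Let $|f|,|\tilde f|\le M$, $F=e^{f(J)}$ and $\tilde F=e^{\tilde f(\tilde J)}$. Then*
$$\sum_{n\in W}|J_n^f-\tilde J_n^{\tilde f}|^2\le C_M\Big(1+\sum_{n\in W}|J_n-\tilde J_n|^2+\|(F-\tilde F)\chi_W\|_2^2+\|\chi_{W^c}F\chi_W\|_2^2\Big).$$

*Proof.* Let $\xi_n=(\chi_{\le n}F\chi_{\le n})^{-1}\delta_n=U^{-1}\delta_n/U_{nn}$. Then
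$$a_n^f=a_n\sqrt{\frac{\xi_n(n)}{\xi_{n+1}(n+1)}},\qquad b_n^f=b_n+a_{n-1}\frac{\xi_n(n-1)}{\xi_n(n)}-a_n\frac{\xi_{n+1}(n)}{\xi_{n+1}(n+1)}.\tag{4.3}$$
The resolvent identity gives $\|\xi_n-\tilde\xi_n\|\le C_M\|(F-\tilde F)\xi_n\|$. If $\chi$ projects onto the sites left of $W$, then $\chi\xi_n=-(\chi F\chi)^{-1}\chi F\chi_W\xi_n$ for $n\in W$. Now sum over $n$, using that the $\xi_n$ are the columns of a bounded operator. ∎

### 4.2. The isospectral torus

We use the functional model of Widom [27] and Sodin–Yuditskii [23], normalized by arc length; see also [6, 25]. A multivalued analytic function on $\mathbb C\setminus\mathsf E_{\mathcal T}$ has *phase* $\theta$ if it is multiplied by $e^{2\pi i\theta(v)}$ around each leaf $v$. We extend $\theta$ additively, and put
$$\mathbb T_{\mathcal T}=\{\theta\in(\mathbb R/\mathbb Z)^{\rm leaves}:\theta([0,1])=1/2\}.$$
The *coordinates* of $\theta$ are the numbers $\theta(I^-)$, $I\in\mathcal T$.

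**(F1)** The reflectionless matrices with spectrum $\mathsf E_{\mathcal T}$ are parametrized by divisors $(x_I,\varepsilon_I)\in\Gamma_I\times\{\pm1\}$, with the signs identified at the endpoints. If $\Gamma_I=[\alpha_I,\beta_I]$, then
$$g(z):=(J-z)^{-1}_{00}=\frac{-1}{\sqrt{z(z-1)}}\prod_{I\in\mathcal T}\frac{z-x_I}{\sqrt{(z-\alpha_I)(z-\beta_I)}}.\tag{4.4}$$
Moreover $-1/g=z-b_0+M_++M_-$, where the half-line functions $M_\pm$ are the Stieltjes transforms of
$$\frac{1_{\mathsf E_{\mathcal T}}\,dx}{2\pi|g|}+\sum_{\varepsilon_I=\pm1}\frac{\delta_{x_I}}{g'(x_I)}.$$

**(F2)** Put $V=\sum_I\varepsilon_IG_{\mathcal T}(\cdot,x_I)$. The $\psi_n^\pm$ can be chosen analytic and multivalued, with $|\psi_0^\pm|^2=|g|e^{\mp V}$. They have phase $\pm\theta$, where
$$\theta(v)=-\tfrac12-\tfrac12\sum_I\varepsilon_I\,\omega_{\mathcal T}(x_I,v).\tag{4.5}$$
This Abel map is a homeomorphism from the divisors onto $\mathbb T_{\mathcal T}$. Writing $J=J(\theta)$, we have $J(\theta)_n=J(\theta+n\omega_{\mathcal T})_0$.

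**(F3)** The $\psi_n^+$ form an orthonormal basis of $L^2(|dz|/2\pi)$ on the two sides of the bands, and there $\psi_n^-=\pm \mathrm i\,\overline{\psi_n^+}$, with the sign given by the side. The families $\{\psi^\pm_{\pm k}\}_{k\ge0}$ span $\mathcal H_{\pm\theta}$. Here $\mathcal H_\theta$ is the Smirnov space of functions of phase $\theta$ which have square integrable boundary values and are $O(|z|^{-1/2})$ at $\infty$.

Let $\nu_f$ be the phase of the outer function with boundary modulus $e^{-f/2}$. If $f=-2\Phi_\sigma$ on $\mathsf E_{\mathcal T}$ and $\sigma$ has total mass zero, then $\nu_f$ is the balayage of $\sigma$. Put $K_\theta(z)=\sup\{|F(z)|^2:F\in\mathcal H_\theta,\ \|F\|\le1\}$. Multiplying by that outer function, and using $\Sigma_0^+=|\psi_0^+|^2(1+\operatorname{Im}M_+/\operatorname{Im}z)$, we obtain
$$J(\theta)^f=J(\theta+\nu_f),\qquad K_{\theta+\nu_f}\le e^{2\|f\|_\infty}K_\theta,\tag{4.6}$$
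$$\Sigma_n^\pm=e^{\mp2nG_{\mathcal T}}K_{\pm(\theta+n\omega_{\mathcal T})},\qquad K_\theta\le e^{-V}/|\operatorname{Im}z|.\tag{4.7}$$

Let $\omega^u$ and $G^u$ be the equilibrium measure and Green function of $\mathsf E_{\mathcal T}\cap u$. For $I\in\mathcal T$, define the *dipole* $f_I=-2\Phi_{\omega^{I^-}-\omega^{I^+}}$ on $\mathsf E_{\mathcal T}$. It extends analytically to the discs $\overline{D'_v}$ of the leaves of any tree between $\{I\}$ and $\mathcal T$. Moreover
$$|f_I|\le\frac{C|I|}{|I|+\operatorname{dist}(\cdot,I)},\qquad\nu_{f_I}=\omega^{I^-}-\omega^{I^+}.\tag{4.8}$$
Adding $t\nu_{f_I}$ shifts the coordinate at $I$ by $t$, and otherwise affects only coordinates at descendants of $I$.

## 5. Random and pseudorandom phases

Write $\|V\|=\int_{|z|<10}|V|\,dA$.

**Lemma 5.1.** *Let $\theta\in\mathbb T_{\mathcal T}$ be Haar distributed.*

(a) $\mathbb P(\|V\|>t)\le Ce^{-ct^2}$.

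(b) *If $\mathcal T$ contains all intervals of generation less than $d$, then $\mathbb E\max_{|I|=\rho^d}\mu_0(I)\le Ce^{-cd}$.*

*Proof.* Each row of the Jacobian of (4.5) depends on one point of the divisor, and its sign factors out. So the $\varepsilon_I$ are independent symmetric signs, independent of the $x_I$.

(a) Outside $D_I(2)$ we have $G_{\mathcal T}(z,x_I)\le C\omega_{\mathcal T}(z,I)$. By (P1) and (P2), $\sum_I\omega_{\mathcal T}(z,I)^2\le C\log(2+1/|\operatorname{Im}z|)$. Also $\int_{D_I(2)}G_{\mathcal T}(z,x_I)^2dA\le C|I|^2$. So $V$ is a Rademacher series in $L^2(\{|z|<10\})$ with bounded square sum, and (a) follows.

(b) We use the determinantal form of Haar measure, as in [26]. Let $p$ gaps, indexed by $S\subset\mathcal T$, cut $\mathsf E_{\mathcal T}$ into pieces $Y_0,\dots,Y_p$. Use as coordinates the phases of the parts to the right of each gap. For fixed $\varepsilon$, the Jacobian has constant sign, and the integral of a row over its gap is $\pm\frac12$ times a unit vector. Hence $(x_I)_{I\in S}$ has density
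$$\big|\det[\partial_x\omega_{\mathcal T}(x_I,Y_k)]_{I\in S,\,1\le k\le p}\big|.$$

Fix an interval $v$ of generation $d$. Call an ancestor $I=v^{(i)}$, $i\ge3$, *usable* if $v^{(i-3)}$ does not touch $\Gamma_I$. Of two consecutive such ancestors, at least one is usable. If $S$ consists of usable ancestors, then the boundary data of each $\omega_{\mathcal T}(\cdot,Y_k)$ are constant within $c|I|$ of each end of $\Gamma_I$. By (P1) and Harnack's inequality, $\sum_k|\partial_x\omega_{\mathcal T}(x,Y_k)|$ has integral at most $C\delta^c$ over the points within $\delta|I|$ of those ends. So all $x_I$, $I\in S$, are that close to the ends with probability at most $(C\delta^c)^p$.

Fix $\delta$ small and take a union bound. For large $d$, with probability at least $1-e^{-d}$, every $v$ has at least $d/6$ ancestors $I$ with $x_I$ at distance at least $\delta|I|$ from both ends. For $x\in v$ and $y=|v|$, the exponential representation of $g$ gives
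$$\log|y\,g(x+\mathrm iy)|=-\int\Big|\frac{\arg g(t)}\pi-1_{t>x}\Big|\frac{|t-x|\,dt}{(t-x)^2+y^2}.$$
Each of those gaps contributes at least $\delta^2/4$ to the integral. Since $\mu_0(v)\le2y|g(x+\mathrm iy)|$, (b) follows. ∎

Fix $s_0>0$ so small that $G_{[0,1]}>3s_0$ outside $D'_{[0,1]}$. Define
$$Z(\theta)=1+\sup_{k\in\mathbb Z,\ \pm}\ e^{-s_0|k|/2}\sup_{G_{\mathcal T}\ge s_0}K_{\pm(\theta+k\omega_{\mathcal T})}.$$
Let $\mathsf M_\varphi(\theta)$ be the $2\times2$ matrix $\langle e,\varphi(J(\theta))e'\rangle$, where $e,e'\in\{\delta_0,a_0\delta_1\}$.

**Definition 5.2.** Let $\mathcal S\subset\mathcal T$ be trees and $\delta=\exp(-m^{1/20})$. A random $\theta\in\mathbb T_{\mathcal T}$ is *$(\mathcal S,m)$-uniform* if both of the following hold.

* Its coordinates outside $\mathcal S$ are uniform, independent of each other, and independent of those in $\mathcal S$.
* Any set of at most $m^{1/100}$ coordinates in $\mathcal S$ can be coupled with independent uniform variables so that, with probability at least $1-\delta$, all differences are at most $\delta$.

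**Proposition 5.3.** *Fix $A$. Let $\mathcal S$ be balanced, with generations at most $A\log m$, and let $\theta$ be $(\mathcal S,m)$-uniform. As $m\to\infty$, uniformly in $\mathcal S$ and $\mathcal T$:*

(a) *$\mathbb E\,Z(\theta)^p\le m^{o(1)}$ for each fixed $p$.*

(b) *If $\varphi$ is real on $\mathbb R$, and is analytic and bounded by $C$ on $\overline{D'_v}$ for every leaf $v$ of $\mathcal S$, then $\mathbb E\|\mathsf M_\varphi(\theta)\|_2^2$ differs from its Haar average by less than any fixed power of $1/m$.*

*Proof.* Constants may depend on $A$. Add independent noise, uniform on $[-\sqrt\delta,\sqrt\delta]$, to the coordinates in $\mathcal S$. This is achieved by a sum of dipoles of norm at most $m^C\sqrt\delta$, so by (4.6) its effect is negligible. Afterwards, any $m^{1/100}$ coordinates in $\mathcal S$ are within $\exp(-m^{1/30})$ of uniform in total variation. Call a function *local* if it depends on at most $m^{1/500}$ coordinates in $\mathcal S$, and arbitrarily on those outside $\mathcal S$.

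*Step 1: approximate inversion of the Abel map.* Cut $\mathcal S$ at the generations divisible by $\lfloor10^{-3}\log_2m\rfloor$ into *upper blocks*. The parts of $\mathcal T$ inside the leaves of $\mathcal S$ are the *bottom blocks*. Each block $B$ is a tree inside a root interval $u$, and each point lies in $O(1)$ roots.

Put $\kappa_{[0,1]}=0$ and proceed downwards. For the leaves $v$ of $B$, let
$$\theta^B(v)=\theta(v)-\sum_{\text{roots }w\supset u}\kappa_w\,\omega^w(v).$$
Let $(x_I,\varepsilon_I)_{I\in B}$ be the divisor for $\mathsf E_B$ with phase $\theta^B$, and let $V^B$ be its potential. For an upper block, put $\kappa_v=-\frac12\sum_{I\in B}\varepsilon_I\omega_B(x_I,v)$. Since $\kappa_v\equiv\theta^B(v)+\frac12$, the next block again has total phase $1/2$. By Lemma 2.1(c), $|\kappa_v|\le C$.

The data of each block are local. For Haar $\theta$, each $\theta^B$ is Haar distributed. Let $t_*=(\log m)^{2/3}$, and compute $\|V^B\|$ after rescaling. There are at most $m^C$ blocks, the bottom phases are exactly uniform, and $\|V^B\|\le Cm^{1/1000}$ for upper blocks. So Lemma 5.1(a) gives, for each fixed $p$,
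$$\sum_B\mathbb E\big[e^{p\|V^B\|};\ \|V^B\|>t_*\big]\le e^{-ct_*^2}.\tag{5.1}$$

If a point $x_I$ of an upper block lies in $D_v$ for a leaf $v$ of that block, move it along the gap to $\partial D_v$. Call the resulting divisor for $\mathcal T$ $(x_I^0,\varepsilon_I)$, with phase $\theta^0$ and potential $V^0$. Define measures of total mass zero by
$$\sigma_B=\tfrac12\sum_{I\in B}\varepsilon_I\delta_{x_I^0}+\sum_v\kappa_v\omega^v\quad\text{(upper)},\qquad\sigma_B=\tfrac12\sum_{I\in B}\varepsilon_I\big(\delta_{x_I}-\omega_B(x_I,\cdot)\big)\quad\text{(bottom)}.$$
By construction and (4.5), the balayage of $\sigma=\sum_B\sigma_B$ is $\theta-\theta^0$. Thus
$$J(\theta)=J(\theta^0)^f,\qquad f=\sum_Bf_B,\qquad f_B=-2\Phi_{\sigma_B}|_{\mathsf E_{\mathcal T}}.$$

We have $\Phi_{\sigma_B}=\frac12(V^B(\infty)-V^B)+\sum_v\Phi_{\sigma_v}$. The last sum occurs only for upper blocks, and each $\sigma_v$ has mass zero, bounded variation, and support in $\overline{D_v}$. For a leaf $v$ of an upper block, $\Phi_{\sigma_B}-\kappa_vG^v$ is harmonic in $D_v$. By Lemma 2.1(a),(c), its modulus has mean at most $C(1+\|V^B\|)$ there. For a bottom block, $f_B$ is constant on its own bands. Consequently $f_B$ extends analytically to $\overline{D'_v}$ for every leaf $v$ of $\mathcal S$, and
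$$|f_B|\le\frac{C(1+\|V^B\|)|u|}{|u|+\operatorname{dist}(u,v)}\ \text{ on }\overline{D'_v},\qquad\|\Phi_{\sigma_B}\|\le C(1+\|V^B\|)|u|.$$
Since $V^0+2\Phi_\sigma$ is the harmonic extension of $-f$, summation gives
$$\|f\|_\infty+\|V^0\|\le C\max_B(1+\|V^B\|).$$

The function $\log K_\theta$ is subharmonic, and $\{G_{\mathcal T}\ge s_0\}$ is at distance at least $c$ from $\mathsf E_{\mathcal T}$. So (4.6), (4.7) and (5.1) give $\mathbb E\sup_{G_{\mathcal T}\ge s_0}K_\theta^p\le m^{o(1)}$. This applies to every $\pm(\theta+k\omega_{\mathcal T})$, and summing over $k$ proves (a).

*Step 2: polynomial approximation.* Replace $f_B$ by $0$ whenever $\|V^B\|>t_*$. By (5.1), this changes both expectations in (b) negligibly. Now $f$ is a sum of local functions and $e^{|f|}\le m^{o(1)}$.

Call a scalar, vector or operator valued function *simple* if, for any $N=m^{o(1)}$, it is uniformly within $e^{-N}$ of a sum of products of $m^{o(1)}$ local functions, the norms of the terms summing to at most $\exp(m^{o(1)})$. The expectation of a simple function differs from its Haar average by less than any power of $1/m$, since each term involves at most $m^{1/100}$ coordinates in $\mathcal S$. Products and contour integrals of simple functions are simple. By the exponential and Neumann series, the following are also simple:

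* the exponential of a sum of $m^C$ local functions, if the terms and the sum are bounded by $m^{o(1)}$;
* the inverse of a simple operator $F$ with $m^{-o(1)}\le F\le m^{o(1)}$.

By (F1), $J^0=J(\theta^0)$ is represented, up to an irrelevant direct summand, on the fixed space $\mathbb C\delta_0\oplus\ell^2(\mathcal T)\oplus L^2(\mathsf E_{\mathcal T})^2$ by
$$(J^0-z)^{-1}=(\mathsf X-z)^{-1}+g(z)\,y_zy_z^\top,\qquad y_z=\delta_0-(\mathsf X-z)^{-1}w.$$
Here $\mathsf X$ is multiplication by $x_I^0$ and by $x$, and $w$ has components $g'(x_I^0)^{-1/2}$ and $(2\pi|g(x)|)^{-1/2}$. For $z$ on the circles $\partial D'_v$ of the leaves of $\mathcal S$, the operator $(\mathsf X-z)^{-1}$ is a sum of local functions. So are $\chi_{<0}$ and $\chi_{\le0}$.

Write $g=g_*\prod_B\pi_B$, where $g_*$ corresponds to the gap midpoints $x_I^*$ and $\pi_B=\prod_{I\in B}(z-x_I^0)/(z-x_I^*)$. The segments from $x_I^0$ to $x_I^*$ are disjoint, and they stay at distance at least $m^{-C}$ from the circles. Hence $\sum_B|\log\pi_B|\le C\log m$ there, and $g$ is simple. At a point $x_I^0$ of a block $B$, or on the bands of a bottom block $B$, the same bound holds for the sum over the other blocks. So the corresponding part of $w$ is a local vector times such an exponential. It follows that $w$, $J^0$, $\varphi(J^0)$ and $F=e^{f(J^0)}$ are simple.

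Let $\chi=\chi_{\le0}$ and $F_1=(\chi F\chi+1-\chi)^{-1}$. Put $\xi=F_1\delta_0$ and $\xi'=(1-F_1\chi F)J^0\xi$. For the matrix $(J^0)^f$, the entries of $\mathsf M_\varphi$ are $\langle\zeta,F\varphi(J^0)\zeta'\rangle/\langle\xi,\delta_0\rangle$ with $\zeta,\zeta'\in\{\xi,\xi'\}$. These are simple, which proves (b). ∎

## 6. Randomizing one scale

Fix $L$ and write $\mathbb T_L=\mathbb T_{\mathcal T_L}$. For $j<L$, let
$$\varphi_j=\sum_{I\in\mathcal T_{j+1}\setminus\mathcal T_j}c_If_I,$$
where the $c_I$ are independent and uniform on $[-\frac12,\frac12]$. By (4.8) and Lemma 2.1(a), $|\varphi_j|\le\sum_I|f_I|\le C$. Adding $\nu_{\varphi_i}$ for $j\le i<L$ leaves the coordinates in $\mathcal T_j$ unchanged and makes all the others independent and uniform. By (4.2), the next result bounds the cost of one such step.

**Proposition 6.1.** *There is $m_*$ with the following property. Let $m_*\le m\le j<L$, let $W\subset\mathbb Z$ be an interval, and let $\theta\in\mathbb T_L$ be independent of $\varphi_j$. Assume one of the following.*

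(i) *$j+m\le L$ and $|W|\ge\lambda^{-j-m}$; the coordinates in $\mathcal T_{j+1}$ are deterministic and the others are independent and uniform.*

(ii) *$|W|\ge\lambda^{-j}$; the coordinates outside $\mathcal T_{j-m}$ are uniform, and independent of each other and of the rest.*

*Then, for $s\in[0,1]$ and $J=J(\theta+s\nu_{\varphi_j})$,*
$$\mathbb E\,\frac1{|W|}\sum_{n\in W}\ \sum_{|k-n|\le\lambda^{-j+m/3}}|\varphi_j(J)_{nk}|^2\le m^{-10}.$$

*Proof.* Let $d=\lceil A\log m\rceil$ for a large constant $A$, and let $\ell=\lceil\lambda^{d-j}\rceil$. Choose $n\in W$ uniformly and put $\theta'=\theta+s\nu_{\varphi_j}+n\omega_L$. For $u\in\mathcal P_{j-d}$, define the local phase
$$\theta^u=\theta'|_u-q_u\omega^u,\qquad q_u\in[0,1),\quad q_u\equiv\theta'(u)-\tfrac12 .$$
It belongs to the torus of the part of $\mathcal T_L$ in $u$, rescaled to $[0,1]$. Let $\varphi^u$ consist of the terms of $\varphi_j$ with $I\subset u$. Let $\varrho$ be the increasing affine map of $D_{[0,1]}$ onto the unit disc. Put
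$$Z_u=Z(\theta^u),\qquad Y_u=\sum_{i\ge0}\|\mathsf M_{\varphi^u\varrho^i}(\theta^u)\|_2\le C.$$

*Step 1: the local phases.* We claim that, for each fixed $p$,
$$\sum_u\mathbb E\,Z_u^p\le m^{o(1)}\ell,\qquad\sum_u\mathbb E\,Y_u^2\le Ce^{-cd}\ell.\tag{6.1}$$
First let $\theta^u$ be Haar distributed and independent of the $c_I$, as it is in case (ii). Averaging over the $c_I$ bounds $\|\mathsf M_{\varphi^u\varrho^i}\|_2^2$ by $Ce^{-ci}\max_I\int|f_I|\,d(\mu_0+\mu_1)$. The part of $\mathcal T_j$ in $u$ contains $cd$ full generations. So (4.8) and Lemma 5.1(b) give $\mathbb E Y_u^2\le Ce^{-cd}$. The bound on $Z_u$ is Proposition 5.3(a) with $\mathcal S$ empty.

In case (i), let $\mathcal S$ be the part of $\mathcal T_{j+1}$ in $u$. Put $k=\lfloor m^{1/100}\rfloor+1$ and $H=\lceil\exp(m^{1/10})\rceil$. Apply Lemma 3.1, with parameter $\lfloor\sqrt m\rfloor$, to all combinations $\eta$ of $k$ intervals of generation at most $d+2$ with coefficients bounded by $H$. There are at most $\exp(m^{1/5})$ of these. So, by (2.2), all but a fraction $e^{-c\sqrt m}$ of the $u$ satisfy
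$$\exp(-m^{3/5})/\ell\le\Big|\int\eta_u\,d\omega_L\Big|\le\tfrac12\qquad\text{for all such }\eta\not\equiv0 .$$

For these $u$, fix the $c_I$ and consider the joint law of $\theta'(u)$ and any $k-1$ coordinates of $\theta'$ in $\mathcal S$. Its nontrivial Fourier coefficients of order at most $H$ are bounded by $e^{-\sqrt m}$. After convolution with Fejér kernels of order $H$, its density is within $e^{-\sqrt m/2}$ of $1$. This gives a coupling with uniform variables to accuracy $H^{-1/3}$, outside an event of probability $H^{-1/3}$. Since $q_u$ is a piecewise linear function of $\theta'(u)$, the phase $\theta^u$ is $(\mathcal S,m)$-uniform. Proposition 5.3 now transfers the Haar estimates.

For the exceptional $u$, a random sum of dipoles of norm $Cd$ makes $\theta^u$ Haar distributed. So $\mathbb EZ_u^p\le m^{C_{p,A}}$ by (4.6). This proves (6.1).

*Step 2: the global Weyl solutions.* For $J(\theta')$, put $S_u=|u|\sup_{\partial D_u}(\Sigma_0^++\Sigma_\ell^-)$. We claim that
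$$\sum_uS_u^4\le C\sum_uZ_u^C.\tag{6.2}$$
Note that $\ell G_L\le C$ on $D_u$. By (4.7), it suffices to estimate unit vectors $F$ of $\mathcal H_{\theta'}$ and of $\mathcal H_{-\theta'-\ell\omega_L}$. Put $M_u=\max(1,|u|^{1/2}\sup_{\partial D_u}|F|)$.

In the first case, multiply $|u|^{1/2}F$ by the analytic function of modulus $e^{-q_uG^u}$ and rescale. The result $\tilde F$ has phase $\theta^u$. In the second case, the modulus $e^{q_uG^u+\ell G_L}$ gives phase $-\theta^u$, and the argument is the same.

Expand $\tilde F=\sum_k\gamma_ke_k^+$ in the Weyl solutions $e_k^\pm$ of $J(\theta^u)$, so that $|\gamma_k|\le1$. By (F3), $\gamma_k$ is a contour integral of $\tilde Fe_k^-$. Where $G^u\ge s_0$, we have $|e_k^\pm|\le Z_u^{1/2}e^{s_0|k|/4\mp kG^u}$. Averaging over the level curves between $2s_0$ and $3s_0$ gives $|\gamma_{-k}|\le CM_uZ_u^{1/2}e^{-7s_0k/4}$ for $k>0$. Hence, on $\{G^u=s_0\}$,
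$$|\tilde F|\le CZ_u\sum_{k\ge0}\min(1,M_ue^{-7s_0k/4})\,e^{5s_0k/4}\le CZ_uM_u^{5/7}.$$
By the two-constants theorem, $|u|^{1/2}|F|\le CZ_uM_u^\beta$ on $\partial D'_u$, with a constant $\beta<1$. Let $X$ be the union of the discs $\overline{D'_u}$. Subharmonicity off $X$ and Lemma 2.1(b) give
$$\log M_u\le C+\sup_{z\in\partial D_u}\sum_{u'}\omega_X(z,u')\big(\log Z_{u'}+\beta\log M_{u'}\big).$$
Fix $u_0$, and apply this at the $u$ which maximizes $(1-\beta)\log M_u-2\mathrm d(u_0,u)$. Lemma 2.1(b) yields
$$(1-\beta)\log M_{u_0}\le C+\max_u\big(\log Z_u-2\mathrm d(u_0,u)\big).$$
Summing over $u_0$ proves (6.2).

*Step 3: local comparison.* For $0\le k\le\ell$, let $F_k$ be obtained from $\psi_k^+$ as $\tilde F$ was from $F$. Let $F_k^*$ be obtained from $\psi_k^-$ with the reciprocal multiplier. The Wronskian $a_0(e_0^+e_1^--e_1^+e_0^-)$ of $J(\theta^u)$ is $\pm1$, so
$$\pm F_k=A_ke_0^++A_k'a_0e_1^+,\qquad A_k=a_0(F_ke_1^--F_k^*e_1^+),\quad A_k'=F_k^*e_0^+-F_ke_0^- .$$
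The functions $A_k,A_k'$ are single-valued and of Smirnov class $E^1$. For a suitable unimodular constant in the multiplier, they are real on the gaps. By (F3), their boundary values are real. Hence they extend analytically to $D_{[0,1]}$. On its boundary, $\sum_k(|A_k|^2+|A_k'|^2)\le CZ_uS_u$.

Expanding them in powers of $\varrho$ gives
$$\big\|\big((\varphi^u1_u)(J(\theta'))\big)_{[0,\ell]}\big\|_1\le CY_uZ_uS_u.$$
By Lemma 2.1(a), $|\varphi_j-\varphi^u|\le Ce^{-cd}$ on $u$. Summing over $u$ and using (6.1), (6.2) and Hölder's inequality, we get for large $A$
$$\mathbb E\big\|\varphi_j(J(\theta'))_{[0,\ell]}\big\|_2^2\le C\,\mathbb E\big\|\varphi_j(J(\theta'))_{[0,\ell]}\big\|_1\le m^{-11}\ell .$$
Apart from the first $2\ell\le C\lambda^d|W|$ rows, each entry in the statement occurs in at least $\ell/2$ of the windows $[n,n+\ell]$, $n\in W$. The result follows. ∎

## 7. Regular stationary Jacobi matrices

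Let $J$ be regular stationary, so that all $a_n>0$ almost surely. The function $\Lambda_T=\log(\Sigma_0^+/\Sigma_T^+)\ge0$ does not depend on the normalization of $\psi^+$, and it is smooth on $\mathbb C\setminus\mathsf E$.

**Lemma 7.1.** *We have $\mathbb E\Lambda_T=2TG$. If $T\le T_1\lambda^{-j}$ and $z\in\partial D'_u$ with $u\in\mathcal P_j$, then*
$$\mathbb E(\Lambda_T(z)-CT_1-t)_+\le CT_1e^{-ct}\qquad(t\ge0).$$

*Proof.* Take a local analytic choice of $\psi=\chi_{\ge n}\psi^+$. The vector $\partial_z\psi-\chi_{\ge n}(J-z)^{-1}\psi$ is a square summable solution, and hence a multiple of $\psi$. Therefore
$$0\le\tfrac14\Delta\log\Sigma_n^+=\operatorname{dist}(\partial_z\psi,\mathbb C\psi)^2/\|\psi\|^2\le\operatorname{dist}(z,\mathsf E)^{-2}.$$
For $|z|\ge2$, the choice $\psi_n^+=1$ gives the bound $C|z|^{-4}$.

Off the real line, stationarity gives $\mathbb E\Lambda_1=2\mathbb E\log|\psi_0^+/\psi_1^+|$, which is harmonic. The Laplacian of $\mathbb E\Lambda_1$ is locally bounded, so this function is harmonic off $\mathsf E$. It is nonnegative and equals $2\log|z|-2\mathbb E\log a_0+o(1)$ at $\infty$. By regularity and the minimality of $G$, it equals $2G$.

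Let $X$ be the union of the discs of $\mathcal P_{j+k}$. The Riesz formula and Lemma 2.1(d) give
$$\Lambda_T(z)\le2TG(z)+Ck+\int\Lambda_T\,d\omega_X(z,\cdot).$$
The last term has expectation at most $CT_1\lambda^k$. ∎

For a finite invertible matrix, put $\mathfrak d(U)=\|\log|U|\|_2$. This quantity is subadditive under products, by the Gelfand–Naimark inequality [5].

**Lemma 7.2.** *Let $N=\lceil\lambda^{-L}\rceil$. There are a phase $\theta\in\mathbb T_L$ and an upper triangular array $U$ with positive diagonal, both depending on $J$, such that $JU=UJ(\theta)$ and $\mathbb E\,\mathfrak d(U_{[0,N)})^2\le CN$.*

*Proof.* Let $X$ be the union of the discs of $\mathcal P_L$. Choose an analytic nonvanishing Weyl solution $\psi^+$ of $J$ off $X$. Multiply it by a zero-free multivalued function so that $|v|\Sigma_0^+=1$ on each $\partial D'_v$ and $|\psi_0^+|\asymp|z|^{-1/2}$ at $\infty$. Let $\theta\in\mathbb T_L$ be its phase. By (4.1), $|v|\Sigma_N^-\le Ce^{\Lambda_N}$ on $\partial D'_v$.

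Fix $z_v\in\partial D_v$. On an annulus of fixed modulus around $\partial D_v$, subharmonicity and Lemma 2.1(b) give
$$|v|(\Sigma_0^++\Sigma_N^-)\le Ce^{t_v},\qquad t_v=C\int\Lambda_N\,d\omega_X(z_v,\cdot).$$
By Lemma 7.1 and Jensen's inequality, $t_v$ has uniformly exponential tails. For the Weyl solutions $e^\pm$ of $J(\theta)$, the same bound holds with $t_v=0$, by (4.7) and Lemma 2.1(c).

Expanding at $\infty$, write $e_n^-=\sum_{m\le n}U_{mn}\psi_m^-$. Then $JU=UJ(\theta)$, and a unimodular constant makes the diagonal positive. The product $\psi_m^+\psi_n^-$ differs from the resolvent entry by a polynomial, so $-\frac1{2\pi i}\oint\psi_m^+\psi_n^-\,dz=\delta_{mn}$. Therefore
$$U_{mn}=\frac{-1}{2\pi i}\sum_v\oint_{\partial D_v}\psi_m^+e_n^-\,dz,\qquad(U^{-1})_{mn}=\frac{-1}{2\pi i}\sum_v\oint_{\partial D_v}e_m^+\psi_n^-\,dz .$$
On $[0,N)$, the term for $v$ has trace norm at most $Ce^{t_v}$. By truncating a Laurent expansion on the annulus, it is also within trace norm $1$ of a matrix of rank $C(1+t_v)$. So $U^{\pm1}_{[0,N)}$ has at most
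$$CNe^{-t}+C\sum_{v:\,t_v>t}(1+t_v)$$
singular values above $e^{2t}$. The expectation of this count is at most $CNe^{-ct}$. ∎

The last lemma says that an operator commuting with $J$ looks, on long windows, like a step function of $J$.

**Lemma 7.3.** *Let $(J,F)$ be jointly stationary, where $F$ is self-adjoint, commutes with $J$, and $\|F\|\le M$. Fix $T_1\ge1$ and let $T=\lceil T_1\lambda^{-j}\rceil$. Then*
$$\limsup_{j\to\infty}\ \mathbb E\min_{f'}\frac1T\|(F-f'(J))\chi_{[0,T)}\|_2^2\le CM^2/T_1,$$
*where $f'$ ranges over the real functions bounded by $M$ and constant on each $u\in\mathcal P_j$.*

*Proof.* The spectrum of $J$ is singular, and therefore simple by Kac's theorem [19]. So $F=f(J)$ for a random function $f$.

For $u\in\mathcal P_j$, let $z$ be the top point of $\partial D'_u$, and let $\mathcal R=\operatorname{Im}z\,(J-z)^{-1}$. Put
$$p_{nm}=|\mathcal R_{nm}|^2,\qquad\pi_n=\sum_mp_{nm}\ge\tfrac12\mu_n(u),\qquad r_n(u)=\min_\gamma\|(F-\gamma)\mathcal R\delta_n\|^2,$$
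and let $\gamma_n\in[-M,M]$ be the minimizer. Approximate $f$ in $L^2(\mu_0)$ by continuous functions and use Lemma 2.1(a). This shows that $\sum_ur_0(u)$ is bounded and tends to $0$ almost surely, and hence in expectation. We have
$$(\gamma_m-\gamma_n)\mathcal R_{nm}=((F-\gamma_n)\mathcal R)_{nm}-((F-\gamma_m)\mathcal R)_{nm}.$$
So, by stationarity, $d_n=\sum_mp_{nm}|\gamma_n-\gamma_m|^2$ satisfies $\mathbb Ed_0\le4\mathbb Er_0$.

Let $\gamma$ be the mean of the $\gamma_m$, $m\ge T$, with weights $|\psi_m^+|^2$. For fixed $n$ and $m\ge n$, $p_{nm}$ is proportional to $|\psi_m^+|^2$. So Jensen's inequality gives
$$|\gamma_n-\gamma|^2\sum_{m\ge n}p_{nm}\le e^{\Lambda_T}d_n,\qquad0\le n<T.$$
For $0\le m<n$, use $p_{nm}=p_{mn}$ and compare $\gamma_n$ with $\gamma_m$. The terms with $m<0\le n$ have total weight at most $1$, by (4.1). Hence
$$\sum_{0\le n<T}\pi_n|\gamma_n-\gamma|^2\le5e^{\Lambda_T}\sum_{0\le n<T}d_n+4M^2.$$
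By (4.1) again, $\sum_{m\le n}p_{nm}\le\log(\Sigma_n^+/\Sigma_{n+1}^+)$. So the left side is also at most $4M^2(2\Lambda_T+1)$.

By Lemma 7.1, there is $t=t(T_1)$ with $\mathbb E[2\Lambda_T+1;\Lambda_T>t]\le1$. Use the first bound when $\Lambda_T\le t$, and the second otherwise. With $f'=\gamma$ on $u$, summing over $u$ gives
$$\mathbb E\|(F-f'(J))\chi_{[0,T)}\|_2^2\le Ce^tT\,\mathbb E\sum_ur_0(u)+CM^2\lambda^{-j}.\qquad∎$$

## 8. Proof of Theorem 1.1

We first prove the stationary version.

**Proposition 8.1.** *For every $\epsilon>0$ there is a set $\mathcal Q$ as in Theorem 1.1 such that, for every regular stationary $J$ and every $T$,*
$$\mathbb E\min_{P\in\mathcal Q}\frac1T\sum_{0\le n<T}|J_n-P(n)|\le\epsilon .$$

*Proof.* Since $\mathcal Q$ is translation invariant, it suffices to treat arbitrarily large $T$. We use a small parameter $\tau$ and large parameters $K,m_0,q,j,L$, chosen in the order $K,\tau,m_0,q,j,L$. Put
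$$M=\log(1/\tau),\qquad T=\lceil\lambda^{-j-4q}\rceil,\qquad N=\lceil\lambda^{-L}\rceil.$$

*Step 1: the finest scales.* Take $\theta$ from Lemma 7.2, and apply the flows of $\varphi_{L-1},\dots,\varphi_{L-m_0}$ in turn. Call the result $J'=J(\theta')$. Composing the triangular factors gives an array $U$ with $JU=UJ'$. Divide $[0,N)$ into intervals $W$ of length comparable to $\sqrt N$. We claim that
$$\sum_W\mathbb E\,\mathfrak d(U_W)^2\le CN,\qquad\text{with $C$ independent of }m_0.\tag{8.1}$$

Passing from a triangular matrix to its block diagonal part does not increase $\mathfrak d$. Indeed, multiply the $k$th block diagonal by $\zeta^k$. For $|\zeta|=1$ this is a unitary conjugation. The maximum principle for exterior powers then shows that the logarithms of the singular values at $\zeta=0$ are majorized by those at $\zeta=1$. This handles the factor from Lemma 7.2.

The flow of $\varphi_{L-m}$ contributes at most $C\sqrt N$ to the square root of the left side of (8.1). For $m\ge m_*$ it contributes at most $Cm^{-5}\sqrt N$, by (4.2) and Proposition 6.1(i), applied conditionally on $J$. Subadditivity proves (8.1).

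*Step 2: truncation.* On each $W$, let $F=U_W^*U_W$ and $\tilde F=(F+\tau)(1+\tau F)^{-1}$, so that $\tau\le\tilde F\le1/\tau$. Let $\hat U$ and $\tilde U$ be the Cholesky factors of $F+\tau$ and $\tilde F$. Since $J_WU_W-U_WJ'_W$ has rank at most $2$, the commutators of $J'_W$ with $F$ and with $\tilde F$ have rank at most $4$. So $\tilde J=\tilde UJ'_W\tilde U^{-1}$ is a Hessenberg matrix of norm at most $1/\tau$, and $\tilde J-\tilde J^*$ has rank at most $4$.

The matrices $A=U_W\hat U^{-1}$ and $\tilde A=\tilde U\hat U^{-1}$ are triangular contractions, and
$$-2\log\det(A\tilde A)=\operatorname{tr}\log\big((1+\tau F)(1+\tau F^{-1})\big)\le2\sqrt\tau\,|W|+C\,\mathfrak d(U_W)^2/M.$$
By (8.1), for small $\tau$ most of their diagonal entries are near $1$. Hence most of their rows are near those of the identity.

Shift $(J,J',\tilde J,\tilde U)$ by a uniformly chosen $n\in[0,N)$. Take a limit in law, entry by entry, along a subsequence $L\to\infty$. The limit is stationary, and $J$ keeps its law. Comparing (F2) at $\infty$ for $\theta'$ and $\theta'+N\omega_L$, where $|V(\infty)|\le CL$, gives
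$$\sum_{0\le n<N}\log a_n'=N\log\operatorname{Cap}\mathsf E_L+O(L).$$
So the limit $J'$ is regular stationary.

The limit $\tilde J=\tilde UJ'\tilde U^{-1}$ is self-adjoint. Thus $\tilde U^*\tilde U$ commutes with $J'$, and by simplicity of the spectrum $\tilde J=(J')^f$ with $|f|\le M$. Also $\tilde J=\tilde AA^{-1}JA\tilde A^{-1}$, and $\tilde J_0$ involves only finitely many entries of the factors. Therefore
$$\mathbb E|J_0-\tilde J_0|\le\epsilon(\tau),$$
where $\epsilon(\tau)\to0$ as $\tau\to0$, uniformly in the other parameters.

*Step 3: step function weights.* Apply Lemma 7.3 to $(J',f(J'))$ with $T_1=\lambda^{-4q}$, and then Lemma 4.1. By stationarity, the last term in Lemma 4.1 has expectation $o(T)$. For large $j$ we obtain
$$\mathbb E\min_{f'}\frac1T\sum_{0\le n<T}\big|J_n-(J')_n^{f'}\big|\le\epsilon(\tau)+C_\tau\lambda^{2q}.$$
By (4.3), this minimum is a continuous function of $(J,J')$ in the product topology. So we may return to a large finite $L$. After averaging over offsets, we can divide $[0,N)$, apart from its two ends, into new intervals $W$ of length $T$ such that
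$$\mathbb E\,\frac1N\sum_W\sum_{n\in W}\big|J_n-(J')_n^{f_W}\big|\le\epsilon(\tau)+C_\tau\lambda^{2q}.\tag{8.2}$$
Each $f_W$ is a function of $(J,\theta')$. It is bounded by $M$ and constant on each $u\in\mathcal P_j$.

*Step 4: the scales finer than the weights.* Apply to $J'$ the flows of $\varphi_i$ for $i=L-m_0-1,\dots,j+3q$. Conditionally on $J$, Proposition 6.1(i) applies on $[0,N)$ with $m_i=\min(i-j,L-i)$. Then apply the flows of fresh copies of $\varphi_{L-1},\dots,\varphi_{L-m_0}$. For these, Proposition 6.1(ii) applies with $m_i=\lfloor L/2\rfloor$. In the resulting matrix $J''=J(\theta'')$, the coordinates outside $\mathcal T_{j+3q}$ are uniform and independent of $(J,\theta')$.

Subdivide each $W$ into intervals $w$ of length comparable to $\lambda^{-j-q}$. During one of these flows, let $F_w$ be the function $e^{f_W}$ of the current matrix, and let $B$ be as in (4.2). Group consecutive $w$ into intervals $W'$ of length comparable to, and at most, $\ell_i=\lambda^{-i+m_i/3}$. For $w\subset W'$,
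$$\chi_w[F_w,B]\chi_w=\chi_w[F_w,B_{W'}]\chi_w+\chi_w\big(F_w\chi_{W'^c}B-B\chi_{W'^c}F_w\big)\chi_w.$$
The first term has trace norm at most $C_\tau|w|^{1/2}\|B_{W'}\chi_w\|_2$. For the second, expand $F_w$ in the spectral projections of the $u\in\mathcal P_j$, and use (4.1) and $\|\chi_{W'^c}B\chi_{W'}\|\le C$. Its trace norms sum over $w\subset W'$ to at most $C_\tau\lambda^{-j}$. Therefore
$$\mathbb E\,\frac1N\sum_w\Big\|\frac d{ds}\chi_wF_w\chi_w\Big\|_1\le C_\tau\big(m_i^{-5}+\lambda^{-j}/\ell_i\big).$$
Over all the flows, these bounds sum to at most $C_\tau(m_0^{-4}+q^{-4})$. The mean change of the coefficients obeys the same bound. By (4.1), $\|\chi_{w^c}F_w\chi_w\|_2^2\le C_\tau\lambda^q|w|$. Lemma 4.1 on the intervals $w$ now gives
$$\mathbb E\,\frac1N\sum_W\sum_{n\in W}\big|(J')_n^{f_W}-(J'')_n^{f_W}\big|\le C_\tau(m_0^{-2}+q^{-2}).\tag{8.3}$$

*Step 5: the remaining scales.* Condition on $(J,\theta')$ and fix $W$. Apply to $(J'')^{f_W}=J(\theta''+\nu_{f_W})$ the flows of $\varphi_i$ for $i=j+3q-1,\dots,K$. Proposition 6.1(i) applies on $W$ with $m_i=\min(i,j+4q-i)$. So the coefficients change on $W$ by at most $C(K^{-4}+q^{-4})$ in the mean.

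Now all coordinates outside $\mathcal T_K$ are uniform. Let $\mathcal A_L(\theta)$ be the average of $J(\cdot)_0$ over the phases which have the same coordinates in $\mathcal T_K$ as $\theta$. Take conditional expectations given $(J,\theta')$. With (8.2) and (8.3), we obtain
$$\mathbb E\,\frac1N\sum_W\sum_{n\in W}\big|J_n-\mathcal A_L(\theta'+\nu_{f_W}+n\omega_L)\big|\le CK^{-4}+\epsilon(\tau)+C_\tau(m_0^{-2}+q^{-2}).$$
Choose $K$, depending only on $\epsilon$, and then $\tau$, $m_0$ and $q$, so that the right side is at most $\epsilon/4$.

Changing the coordinates in $\mathcal T_K$ by dipoles and using (4.2), we see that $\mathcal A_L$ is Lipschitz with a constant depending only on $K$. So it is within $\epsilon/4$ of a Fejér mean whose degree depends only on $\epsilon$. This determines $\mathcal Q$. Finally, $T$ is fixed before $L$, so by (2.2) we may replace $\omega_L$ by $\omega$ within each $W$. Stationarity of $J$ completes the proof. ∎

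*Proof of Theorem 1.1.* Let $J$ be a regular half-line matrix. Choose $N\to\infty$ along a sequence realizing the upper limit. Pass to a subsequence along which the empirical distributions of the first $N$ shifts of $J$ converge. The limit is shift invariant and is supported on right limits of $J$, whose spectra lie in $\mathsf E$ [22, Chapter 7]. By upper semicontinuity, $\mathbb E\log a_0\ge\log\operatorname{Cap}\mathsf E$. Now apply Proposition 8.1; the minimum there is a continuous function of the coefficients. ∎

*Proof of Corollary 1.2.* Take $\mathcal Q$ for $\epsilon/10$. For $h$ as in the statement and $P\in\mathcal Q$, we have $|P(n+h)-P(n)|\le2\pi\delta\,C_{\epsilon/10}\,\#\mathcal F$. Choose $\delta$ small and apply Theorem 1.1 with $T$ much larger than $h$. ∎

*Proof of Theorem 1.3.* The same argument with Proposition 8.1 shows that $\mathbb E|J_h-J_0|\to0$ as $h\boldsymbol\omega\to0$ in $\mathbb G$. So the correlation functions of $a_0$ and $b_0$ extend continuously to $\mathbb G$, and their spectral measures are carried by $\mathcal M/\mathbb Z$. The bounded functions in the closed span of the corresponding eigenfunctions form an algebra, so this span is all of $L^2$. By the Halmos–von Neumann theorem, the system is a factor of the rotation by $\boldsymbol\omega$ on $\mathbb G$. The last assertion follows from Birkhoff's theorem, after approximating $\mathcal A$ by trigonometric polynomials. ∎
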